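# Stable Modules and Branching for Quiver Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima proved that the direct images of intersection cohomology complexes under partial resolutions of quiver varieties compute branching coefficients, both for a Levi subalgebra and for the affine Lie algebra of a Levi subalgebra. We give a shorter proof. Both results follow from one formula, valid for every stability parameter, which is obtained by counting the irreducible components of Lusztig's nilpotent variety that contain a stable module.

## 1. Introduction

In [N1, N2] Nakajima realized the integrable highest weight representations of a symmetric Kac–Moody algebra $\mathfrak g$ in the homology of smooth quiver varieties. In [N4] he turned to the singular varieties $\mathfrak M_\zeta$ attached to non-generic stability parameters $\zeta$. He decomposed the direct images of their intersection cohomology (IC) complexes under $\pi\colon\mathfrak M_\zeta\to\mathfrak M_0$, and identified the multiplicities with branching coefficients in two cases:

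- restriction to a Levi subalgebra [N4, Theorem 5.6];
- for affine $\mathfrak g$, restriction to the affine Lie algebra of a Levi subalgebra [N4, Theorem 5.15].

By level-rank duality, the second case gives the convolution conjecture of Braverman and Finkelberg [BF] for $\mathrm{SL}(l)$.

In this paper we prove both theorems (see Corollary 4.5 and Theorem 5.7) by counting irreducible components of the fibers of $\pi$ inside the stable locus. The count rests on one observation. A module is $\zeta$-stable exactly when it is semistable for two opposite perturbations of $\zeta$. Each perturbation determines a subspace of $U(\mathfrak n)$ which is spanned by part of Lusztig's semicanonical basis. The sum of two coordinate subspaces is a coordinate subspace, and the quotient by this sum is dual to the branching space.

The original proof passes through a smooth resolution of $\mathfrak M_\zeta$. It uses the convolution action of $\mathfrak g$ and the irreducibility theorem of [N2], the irreducibility of punctual Quot schemes, a comparison of different chambers, and hyper-Kähler rotation. We replace all of these by Lusztig's theorem (Theorem 3.1), which involves neither stability nor branching. We keep the local normal form and the decomposition theorem, together with the theory of weights behind it. For the nonemptiness statement only, we also keep Crawley-Boevey's criterion for simple modules. No result of [N4] is assumed.

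Let us say what is borrowed. The count for generic $\zeta$, and the proof of Lemma 3.2, are due to Crawley-Boevey and Van den Bergh [CBV]; this is the closest earlier work. Stability on components and on the semicanonical basis is studied further in [BKT, Ba]. In the Levi case the count was obtained from crystals in [Ma] and [N4, §4]. A relation between stable objects and generators of a Lie algebra is established for BPS algebras in [DHS], by cohomological Hall algebra methods. Reading IC multiplicities from top-dimensional cycles is familiar from [MV]. We have not found the argument with two perturbations in the literature.

We do not treat the supplement [N4, Theorem 5.10], which lists the non-regular summands in the Levi case for affine graphs.

## 2. Quiver varieties

### 2.1. Modules

Take a finite graph with vertex set $I$. Let $H$ be its set of oriented edges $h\colon \mathrm o(h)\to \mathrm i(h)$, and choose signs with $\varepsilon(\bar h)=-\varepsilon(h)$. Edge loops will occur only in the local models of §2.3. On $\mathbb Z^I$, with basis $\mathbf e_i$, put
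$$(\beta,\gamma)=2\sum_i\beta_i\gamma_i-\sum_h\beta_{\mathrm o(h)}\gamma_{\mathrm i(h)},\qquad p(\beta)=1-\tfrac12(\beta,\beta).$$

For an $I$-graded vector space $V$ of dimension $\alpha$, let
$$\mathbf M(\alpha)=\bigoplus_h\operatorname{Hom}(V_{\mathrm o(h)},V_{\mathrm i(h)}),\qquad \omega(B,B')=\sum_h\varepsilon(h)\operatorname{tr}(B_hB'_{\bar h}),\qquad G_\alpha=\prod_i\mathrm{GL}(V_i).$$
A *module* is a point $B\in\mathbf M(\alpha)$ with $\sum_{\mathrm i(h)=i}\varepsilon(h)B_hB_{\bar h}=0$ for all $i$. Let $S_i$ be the module of dimension $\mathbf e_i$ with $B=0$. A module is *nilpotent* if all its composition factors are among the $S_i$.

**Lemma 2.1.** *Let $A,A'$ be modules of dimensions $\beta,\gamma$ with $\operatorname{Hom}(A,A')=0$. The $Z$ for which $\left(\begin{smallmatrix}A&Z\\0&A'\end{smallmatrix}\right)$ is a module form a vector space of dimension $\sum_i\beta_i\gamma_i-(\beta,\gamma)$. Hence they form a vector bundle over any family of such pairs. If also $\operatorname{Hom}(A',A)=0$, then $(\beta,\gamma)\le0$.*

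*Proof.* The space is the kernel of
$$Z\longmapsto\Big(\sum_{\mathrm i(h)=i}\varepsilon(h)(A_hZ_{\bar h}+Z_hA'_{\bar h})\Big)_i\in\bigoplus_i\operatorname{Hom}(A'_i,A_i).$$
The trace pairing identifies the dual of the cokernel with $\operatorname{Hom}(A,A')=0$, which gives the dimension. If $\operatorname{Hom}(A',A)=0$, then $\xi\mapsto A\xi-\xi A'$ embeds $\bigoplus_i\operatorname{Hom}(A'_i,A_i)$ in the kernel. ∎

### 2.2. Stability

Let $\zeta\in\mathbb Q^I$ satisfy $\zeta\cdot\alpha=0$. A module of dimension $\alpha$ is *$\zeta$-stable* (resp. *semistable*) if $\zeta\cdot\dim M'<0$ (resp. $\le 0$) for every nonzero proper submodule $M'$. Only finitely many signs matter, so real parameters give nothing new.

By [Ki], direct sums of $\zeta$-stable modules are parametrized by a variety $\mathfrak M_\zeta(\alpha)$, and semisimplification is a projective morphism
$$\pi\colon\mathfrak M_\zeta(\alpha)\to\mathfrak M_0(\alpha).$$
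The open subset $\mathfrak M^s_\zeta(\alpha)$ is the quotient of the stable modules by the free action of $G_\alpha/\mathbb C^*$. It is smooth of pure dimension $2p(\alpha)$, and $\omega$ induces a symplectic form on it.

### 2.3. Strata and local structure

Write a point as $x=\bigoplus_kN_k^{\oplus m_k}$, with pairwise non-isomorphic stable modules $N_k$ of dimensions $\beta^k$. The points of a given type $(m_k,\beta^k)_k$ form a *stratum*. Consider the graph with vertices $k$ and Cartan matrix $(\beta^k,\beta^l)$, and the dimension vector $\widehat\alpha=(m_k)$. We use the local normal form ([N3, §3.2], [CB2, §4], [BC, Theorem 1.4 and §3]):

- **(a)** Near $x$, the variety $\mathfrak M_\zeta(\alpha)$ is étale locally isomorphic to $\widehat{\mathfrak M}_0(\widehat\alpha)$ near $0$.
- **(b)** If $x\in\mathfrak M_0(\alpha)$, then étale locally over $x$ the map $\pi$ is isomorphic to $\widehat{\mathfrak M}_{\widehat\zeta}(\widehat\alpha)\to\widehat{\mathfrak M}_0(\widehat\alpha)$, where $\widehat\zeta_k=\zeta\cdot\beta^k$.

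These isomorphisms preserve stabilizers, and hence stable loci. In the local model the scalar parts of the edge loops split off as a factor, which is the stratum of $0$. Therefore $IC(\mathfrak M^s_\zeta(\alpha))$ and its direct image under $\pi$ have locally constant cohomology sheaves along strata.

### 2.4. Framing

Let $\mathfrak g$ be the Kac–Moody algebra of the graph. It has Cartan subalgebra $\mathfrak h$, simple roots $\mathbf e_i$ and Chevalley generators $e_i,f_i,h_i$. Let $V(\xi)$ be the irreducible module with highest weight $\xi$.

Fix a dominant weight $\mathbf w=\sum w_i\Lambda_i$. Following [CB1], add a vertex $\infty$ joined to each $i$ by $w_i$ edges. For $\mathbf v\in\mathbb Z_{\ge0}^I$ and any $\zeta\in\mathbb Q^I$, Nakajima's variety is
$$\mathfrak M_\zeta(\mathbf v,\mathbf w)=\mathfrak M_\zeta(\mathbf v+\mathbf e_\infty),\qquad \zeta_\infty=-\zeta\cdot\mathbf v.$$
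Modules vanishing at $\infty$ are called *unframed*.

For $\mathbf v'\le\mathbf v$, adding copies of the $S_i$ embeds $\mathfrak M_0(\mathbf v',\mathbf w)$ in $\mathfrak M_0(\mathbf v,\mathbf w)$. The nonempty $\mathfrak M_0^s(\mathbf v',\mathbf w)$ are the *regular* strata. For these, Lemma 2.1 gives $(\mathbf v'+\mathbf e_\infty,\mathbf e_i)\le0$, so $\mathbf w-\mathbf v'$ is dominant. We set
$$K^{\mathbf v}_{\mathbf v'}=\{y\in V(\mathbf w-\mathbf v')_{\mathbf w-\mathbf v}\mid \mathfrak g_\beta\, y=0\text{ for all positive roots $\beta$ with }\zeta\cdot\beta=0\}.$$

## 3. Stable components of the nilpotent variety

### 3.1. Lusztig's theorem

Let $\mathfrak n\subset\mathfrak g$ be generated by the $f_i$, and grade $\mathfrak n$ and $U=U(\mathfrak n)$ by $\deg f_i=\mathbf e_i$. For $\eta\in\mathbb Q^I$ put $\mathfrak n^\eta=\bigoplus_{\eta\cdot\beta=0}\mathfrak n_\beta$. Let $\Lambda(\alpha)$ be the variety of nilpotent modules of dimension $\alpha$, and let $\Lambda^s_\zeta(\alpha)$ be its open $\zeta$-stable part.

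**Theorem 3.1** (Lusztig [L1, §12], [L2]). *The variety $\Lambda(\alpha)$ has pure dimension $\frac12\dim\mathbf M(\alpha)$. There are linear maps $u\mapsto\varphi_u$ from $U_\alpha$ to the invariant constructible functions on $\Lambda(\alpha)$ such that*
$$\varphi_{uu'}(M)=\int_{M'\subset M,\ \dim M'=\deg u}\varphi_u(M')\,\varphi_{u'}(M/M')\,d\chi ,$$
*where $\chi$ is the Euler characteristic. Taking the generic value on each irreducible component gives an isomorphism $\rho\colon U_\alpha\to\mathbb C^{\operatorname{Irr}\Lambda(\alpha)}$.*

### 3.2. Semistable components

**Lemma 3.2** (cf. [CBV, §3]). *If $\eta\cdot\alpha=0$, then exactly $\dim U(\mathfrak n^\eta)_\alpha$ components of $\Lambda(\alpha)$ contain an $\eta$-semistable module.*

*Proof.* Use the slope $\eta\cdot\beta/\sum_i\beta_i$. Let $c(\beta)$ be the number of components of the open set $\Lambda^{ss}(\beta)$ of slope-semistable modules.

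Take any dimension vector $\gamma$ and a decomposition $\gamma=\beta^1+\dots+\beta^r$ with strictly decreasing slopes. Consider the pairs consisting of a graded flag of this type and a nilpotent module which preserves it and has semistable subquotients. There are no nonzero homomorphisms from higher to lower slope. So by Lemma 2.1 the pairs form a homogeneous bundle over the flag variety, whose fiber is an iterated vector bundle over $\prod_k\Lambda^{ss}(\beta^k)$.

This variety has $\prod_kc(\beta^k)$ components. Each has dimension $\frac12\dim\mathbf M(\gamma)$, because the rank in Lemma 2.1 and the dimension of the Grassmannian add up to the cross term of the quadratic function $\frac12\dim\mathbf M$.

By existence and uniqueness of Harder–Narasimhan filtrations, the disjoint union of these varieties maps bijectively onto $\Lambda(\gamma)$. Hence
$$\dim U_\gamma=\sum_{(\beta^1,\dots,\beta^r)}\ \prod_kc(\beta^k).$$
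These equations determine $c$ recursively. Now decompose $\mathfrak n$ into its subalgebras $\mathfrak n_{(s)}$ of fixed slope $s$. By the PBW theorem, the numbers $\dim U(\mathfrak n_{(s)})_\beta$, with $s$ the slope of $\beta$, satisfy the same equations. So they equal $c(\beta)$. ∎

### 3.3. Stable components

**Theorem 3.3.** *If $\alpha$ is indivisible and $\zeta\cdot\alpha=0$, then $\rho$ induces an isomorphism*
$$\big(\mathfrak n^\zeta/[\mathfrak n^\zeta,\mathfrak n^\zeta]\big)_\alpha\cong\mathbb C^{\operatorname{Irr}\Lambda^s_\zeta(\alpha)}.$$

*Proof.* For $\eta\cdot\alpha=0$ put $J_\eta=\sum_{\eta\cdot\beta>0}U_\beta U_{\alpha-\beta}$. Split $\mathfrak n=\mathfrak n^>\oplus\mathfrak n^\eta\oplus\mathfrak n^<$ by the sign of $\eta$. The PBW theorem gives $U=\mathfrak n^>U\oplus U(\mathfrak n^\eta)U(\mathfrak n^<)$, and the second summand lies in degrees $\beta$ with $\eta\cdot\beta\le0$. Hence $J_\eta=(\mathfrak n^>U)_\alpha$ and
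$$U_\alpha=J_\eta\oplus U(\mathfrak n^\eta)_\alpha.\tag{3.4}$$
This does not use indivisibility.

For $u\in J_\eta$, the product formula shows that $\varphi_u$ vanishes on $\eta$-semistable modules. Comparing dimensions by (3.4) and Lemma 3.2, we see that $\rho(J_\eta)$ consists of *all* functions vanishing on the components which meet the $\eta$-semistable locus.

As $\alpha$ is indivisible, there is a $\kappa$ with $\kappa\cdot\alpha=0$ and $\kappa\cdot\beta\ne0$ for $0<\beta<\alpha$. Take $\kappa$ small and put $\eta_\pm=\zeta\pm\kappa$. For $0<\beta<\alpha$ we have
$$\zeta\cdot\beta\ge0\iff\eta_+\cdot\beta>0\ \text{ or }\ \eta_-\cdot\beta>0.\tag{3.5}$$
So a module is $\zeta$-stable if and only if it is semistable for both $\eta_+$ and $\eta_-$. An irreducible variety meets two open sets if and only if it meets their intersection. Therefore
$$U_\alpha/(J_{\eta_+}+J_{\eta_-})\cong\mathbb C^{\operatorname{Irr}\Lambda^s_\zeta(\alpha)}.$$

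By (3.5) again,
$$J_{\eta_+}+J_{\eta_-}=J_\zeta+\sum_{\zeta\cdot\beta=0,\ 0<\beta<\alpha}U_\beta U_{\alpha-\beta}.$$
Apply (3.4) to both factors in the last sum. This turns the right side into $J_\zeta\oplus(\mathfrak a^2)_\alpha$, where $\mathfrak a$ is the augmentation ideal of $U(\mathfrak n^\zeta)$. Finally, $\mathfrak a/\mathfrak a^2=\mathfrak n^\zeta/[\mathfrak n^\zeta,\mathfrak n^\zeta]$. ∎

**Corollary 3.6.** *For the graph framed by $\mathbf w$, the variety $\Lambda^s_\zeta(\mathbf v+\mathbf e_\infty)$ has $\dim K^{\mathbf v}_0$ irreducible components.*

*Proof.* Grade the algebra $\widetilde{\mathfrak n}$ of the framed graph by the coefficient of $\mathbf e_\infty$, as in [N4, §2.4]. Its degree $0$ part is $\mathfrak n$. Its degree $1$ part is integrable and is generated under $\mathfrak n$ by $f_\infty$, where $[e_i,f_\infty]=0$ and $[h_i,f_\infty]=w_if_\infty$. So this part is $V(\mathbf w)$ by [Kac, 10.4].

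The vector $\mathbf v+\mathbf e_\infty$ is indivisible, and the left side of Theorem 3.3 becomes $(V(\mathbf w)/\mathfrak n^\zeta V(\mathbf w))_{\mathbf w-\mathbf v}$. The contravariant form identifies its dual with $K^{\mathbf v}_0$. ∎

## 4. Direct images and branching

### 4.1. General results

The next lemma is known (cf. [BC, Appendix]). We prove it by adapting Lusztig's isotropy argument.

**Lemma 4.1.** *Every stratum $S$ of $\mathfrak M_\zeta(\alpha)$ satisfies $\dim (S\times_{\mathfrak M_0(\alpha)}S)\le\dim S$.*

*Proof.* Let $S$ have type $(m_k,\beta^k)_k$. An open subset of $S'=\prod_k\mathfrak M^s_\zeta(\beta^k)$ maps onto $S$ with finite fibers, so it suffices to treat $S'$. Give $S'$ the symplectic form $\omega'=\sum_km_k\omega_k$.

Suppose $(N_k)$ and $(N'_k)$ have the same image in $\mathfrak M_0(\alpha)$. Choose bases in which all these modules are block upper triangular, with simple diagonal blocks, and in which isomorphic diagonal blocks are equal. The block pattern and these equalities define a linear subspace $E\subset\bigoplus_k\mathbf M(\beta^k)^{\oplus2}$. Only finitely many $E$ occur.

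On block triangular matrices, $\omega$ is the sum of the forms of the diagonal blocks. Each block occurs equally often in $\bigoplus N_k^{\oplus m_k}$ and in $\bigoplus N_k'^{\oplus m_k}$. So $(\omega',-\omega')$ vanishes on $E$.

The fiber product is the union of the images of the tuples of stable modules in these spaces $E$. By generic smoothness it is isotropic in $S'\times S'$. ∎

**Proposition 4.2.** *Put $d=2p(\alpha)$ and $F^s_x=\pi^{-1}(x)\cap\mathfrak M^s_\zeta(\alpha)$. Then*
$$\pi_*IC(\mathfrak M^s_\zeta(\alpha))\cong\bigoplus_TIC(T,L_T),$$
*summed over the strata $T$ of $\mathfrak M_0(\alpha)$. At a general $x\in T$, the local system $L_T$ is the permutation representation of the monodromy on the components of $F^s_x$ of dimension $\frac12(d-\dim T)$.*

*Proof.* Put $\mathcal I=IC(\mathfrak M^s_\zeta(\alpha))$, $\tau=\dim T$ and $F=\pi^{-1}(x)$. For general $x\in T$, Lemma 4.1 gives $2\dim(F\cap S)\le\dim S-\tau$ for every stratum $S$.

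If $S$ is not the stable stratum, then $\mathcal I|_S$ lies in degrees $<-\dim S$. It follows that $H^k(F\setminus F^s_x,\mathcal I)=0$ for $k\ge-\tau$. On $F_x^s$ we have $\mathcal I=\mathbb C[d]$. Hence $H^k(F,\mathcal I)=0$ for $k>-\tau$, and the sequence
$$H^{-\tau-1}(F\setminus F_x^s,\mathcal I)\to H_c^{d-\tau}(F_x^s)\to H^{-\tau}(F,\mathcal I)\to0$$
is exact. Since $\mathcal I$ is pure of weight $d$ [BBD, Sa], the first term has weights $\le d-\tau-1$. The second is a top compactly supported cohomology group, so it is pure of weight $d-\tau$. Thus the first map is zero.

The complex $\pi_*\mathcal I$ is self-dual, so the vanishing shows that it is perverse. By the decomposition theorem [BBD] and §2.3, it equals $\bigoplus_T IC(T,L_T)$ with $L_T=\mathcal H^{-\dim T}(\pi_*\mathcal I)|_T$. The exact sequence, which is natural in $x$, identifies $L_T$. ∎

### 4.2. Regular strata

The following induction is the one used to construct the crystal on $\operatorname{Irr}\Lambda$, carried out over a base.

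**Lemma 4.3.** *Over a regular stratum $T=\mathfrak M^s_0(\mathbf v',\mathbf w)$, the monodromy fixes every component of the general $F^s_x$.*

*Proof.* Consider the modules of dimension $\mathbf v+\mathbf e_\infty$ whose composition factors are one point of $T$ and copies of the $S_i$. Call an algebraic family of such modules *good* if the fibers of its parameter variety over $T$ are irreducible or empty. We show by induction on $\mathbf v$ that finitely many good families contain all these modules.

For $\mathbf v=\mathbf v'$, take the family of all simple modules. Its fibers are orbits.

For $\mathbf v>\mathbf v'$, a module $M$ has some $S_i$ as a quotient or as a submodule. In the first case, let $M/M'=S_i^{\oplus c}$ be its largest quotient supported at $i$. Then $\operatorname{Hom}(M',S_i)=0$, and $M'$ belongs to one of finitely many good families. Restrict that family to the open set where $\operatorname{Hom}(-,S_i)=0$. Take the vector bundle of extensions with quotient $S_i^{\oplus c}$ (Lemma 2.1), and multiply by $G_{\mathbf v+\mathbf e_\infty}$. The result is a good family containing $M$. The second case is dual, using the largest submodule supported at $i$.

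Stability is an open condition, so $\pi^{-1}(T)\cap\mathfrak M^s_\zeta(\mathbf v,\mathbf w)$ is also covered by finitely many good families. Each component of the general $F^s_x$ is then the closure of the image of the fiber of one of them. Hence it is monodromy invariant. ∎

**Theorem 4.4.** *For every graph without edge loops and every $\zeta$,*
$$\pi_*IC(\mathfrak M^s_\zeta(\mathbf v,\mathbf w))\cong\bigoplus_{\mathbf v'}K^{\mathbf v}_{\mathbf v'}\otimes IC(\mathfrak M^s_0(\mathbf v',\mathbf w))\ \oplus\bigoplus_{T\text{ non-regular}}IC(T,L_T).$$

*Proof.* Let $x\in T=\mathfrak M^s_0(\mathbf v',\mathbf w)$. Up to vertices of dimension zero, its local graph is the original graph framed by $w_i'=\langle h_i,\mathbf w-\mathbf v'\rangle$, with $\frac12\dim T$ edge loops at $\infty$. The local dimension vector is $\widehat\alpha=\mathbf v-\mathbf v'+\mathbf e_\infty$, and $\widehat\zeta_i=\zeta_i$ for $i\in I$.

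The loops vanish on nilpotent modules. So §2.3(b) identifies $F^s_x$ with $\Lambda^s_\zeta(\widehat\alpha)/G_{\widehat\alpha}$, taken for the graph with the loops deleted. By Theorem 3.1 this has pure dimension $p(\widehat\alpha)=\frac12(d-\dim T)$. By Corollary 3.6 it has $\dim K^{\mathbf v}_{\mathbf v'}$ components. Now apply Proposition 4.2 and Lemma 4.3. ∎

### 4.3. Restriction to a Levi factor

**Corollary 4.5** ([N4, Theorem 5.6]). *Let $I^0\subset I$, and suppose $\zeta_i=0$ for $i\in I^0$ and $\zeta_i>0$ otherwise. Then $\pi_*IC(\mathfrak M^s_\zeta(\mathbf v^0,\mathbf w))$ is the direct sum of*
$$\bigoplus_{\mathbf v'}\operatorname{Hom}_{\mathfrak g_{I^0}+\mathfrak h}\big(V^{\mathfrak g_{I^0}+\mathfrak h}(\mathbf w-\mathbf v^0),V(\mathbf w-\mathbf v')\big)\otimes IC(\mathfrak M^s_0(\mathbf v',\mathbf w))$$
*and of IC complexes of non-regular strata.*

*Proof.* The roots killed by $\zeta$ are those of the Levi subalgebra $\mathfrak g_{I^0}+\mathfrak h$. A highest weight vector for this subalgebra in an integrable module generates an irreducible submodule [Kac, 10.4]. So $K^{\mathbf v^0}_{\mathbf v'}$ is the stated Hom space. ∎

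## 5. The affine Lie algebra of a Levi factor

Now let the graph be affine, with extending vertex $0$ and primitive imaginary root $\delta$, and let $\mathbf w\ne0$. Write $I\setminus\{0\}=I_0^0\sqcup I_0^+$ and suppose
$$\zeta\cdot\delta=0,\qquad\zeta_i=0\ \ (i\in I_0^0),\qquad\zeta_i>0\ \ (i\in I_0^+).$$
The case $\zeta=0$ is included.

In the underlying simple Lie algebra, let $\mathfrak l\oplus\mathfrak z$ be the Levi subalgebra attached to $I_0^0$, with $\mathfrak l$ semisimple and $\mathfrak z$ its center. Put $\mathfrak m=\mathfrak l[t,t^{-1}]+\mathfrak h$. This is the algebra $(\mathfrak g_{I_0^0})_{\rm aff}+\mathfrak h$ of [N4]. Its set $\Pi$ of simple roots consists of the $\mathbf e_i$ for $i\in I_0^0$ and the $\delta-\theta_c$, where $\theta_c$ is the highest root of a component $c$ of $I_0^0$. As a Lie algebra,
$$\mathfrak n^\zeta=(\mathfrak m\cap\mathfrak n)\oplus t^{-1}\mathfrak z[t^{-1}].\tag{5.1}$$
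Its abelianization is therefore $\mathbb C$ in each degree $\gamma\in\Pi$, is $\mathfrak z$ in each degree $n\delta$, and vanishes in all other degrees.

### 5.1. Strata

Unframed modules are equivalent to $\Gamma$-equivariant sheaves of finite length on $\mathbb C^2$, where $\Gamma\subset\mathrm{SL}_2(\mathbb C)$ is the McKay group [CBH]. The group $\Gamma$ acts freely away from the origin. Decomposing by support, we obtain:

(∗) *Every unframed module is the direct sum of a nilpotent module and a module whose composition factors have dimension $\delta$. A non-nilpotent unframed module with only scalar endomorphisms is simple of dimension $\delta$.*

**Lemma 5.2.** *An unframed $\zeta$-stable module has dimension $\delta$ or $\gamma\in\Pi$. For each $\gamma\in\Pi$ there is exactly one such module $R_\gamma$, and it is nilpotent.*

*Proof.* Let $\beta$ be the dimension. Since $p(\beta)\ge0$, either $\beta=n\delta$ or $(\beta,\beta)=2$.

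In the first case $\mathfrak M^s_\zeta(\beta)$ is a surface, and by Lemma 4.1 the map $\pi$ does not contract it to a point. So it contains a non-nilpotent module, and $n=1$ by (∗).

In the second case, two non-isomorphic stable modules would contradict Lemma 2.1. So a stable module is isomorphic to all its rescalings, and is therefore nilpotent. As $\beta$ is indivisible, Theorem 3.3 and (5.1) show that one exists if and only if $\beta\in\Pi$. ∎

Put $X^s_\zeta=\mathfrak M^s_\zeta(\delta)$, so that $X_0^s=(\mathbb C^2\setminus\{0\})/\Gamma$.

In [N4] this surface is written $X_{\zeta^\circ}\setminus\bigcup_{i\in I_0^0}C_i$. Here $X_{\zeta^\circ}=\mathfrak M_{\zeta^\circ}(\delta)$ for a nearby $\zeta^\circ$ with $\zeta^\circ_i>0$ for all $i\neq0$, and $C_i$ is the locus of modules having $S_i$ as a quotient. The two descriptions agree. Indeed, a $\zeta$-stable module is $\zeta^\circ$-stable and has no such quotient. A $\zeta^\circ$-stable module which is not $\zeta$-stable is filtered by at least two modules $R_\gamma$, and all but one are of the form $S_i$ with $i\in I_0^0$. None of these $S_i$ can be a submodule, so the top factor is one of them.

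As in [N4], we identify points which differ by summands $R_\gamma$. This is compatible with $\pi$. By Lemma 5.2 the strata of the framed varieties are then
$$\mathfrak M^s_\zeta(\mathbf v^0,\mathbf w)\times S_\mu X^s_\zeta.\tag{5.3}$$
Here $\mu$ is a partition, and $S_\mu X$ consists of the cycles $\sum_j\mu_j[x_j]$ with distinct $x_j\in X$. We write $IC_\zeta(\mathbf v^0,\mu)$ for the IC complex of (5.3). In [N4] it is denoted $IC\boxtimes\mathbb C_{\overline{S_\mu}}[\dim]$.

**Lemma 5.4.** $\pi_*IC_\zeta(\mathbf v^0,\varnothing)\cong\bigoplus_{\mathbf v'}K^{\mathbf v^0}_{\mathbf v'}\otimes IC_0(\mathbf v',\varnothing)$.

*Proof.* A composition series of a framed module has exactly one framed factor. The submodule below it and the quotient above it are unframed. If either is not nilpotent, (∗) gives a nonzero submodule or quotient of dimension $n\delta$. Since $\zeta\cdot\delta=0$, this is impossible for a stable module. So $F^s_x$ is empty over non-regular strata, and we apply Proposition 4.2 and Theorem 4.4. ∎

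### 5.2. Nonemptiness

Let $\ell=(\mathbf w,\delta)$ be the level and $W$ the Weyl group.

**Proposition 5.5.** *Put $\nu=\mathbf w-\mathbf v$. Then $\mathfrak M^s_\zeta(\mathbf v,\mathbf w)\ne\varnothing$ if and only if $(\nu,\gamma)\ge0$ for all $\gamma\in\Pi$ and*

- *$\nu\in W\mathbf w$, when $\ell=1$;*
- *$\nu$ is a weight of $V(\mathbf w)$, when $\ell\ge2$.*

*Proof.* We use the following facts [Kac, 12.5, 12.6, 12.13]. The weights of $V(\mathbf w)$ are the $W$-conjugates of the dominant weights $\le\mathbf w$. For $\ell=1$ they form the set $W\mathbf w-\mathbb Z_{\ge0}\delta$, and each $\delta$-string is a single Fock module for the Heisenberg algebra generated by the $\mathfrak g_{n\delta}$, $n\ne0$.

First let $\zeta=0$. By [CB1, Theorem 1.2], a simple module of dimension $\alpha$ exists if and only if $\alpha$ is a root and $p(\alpha)>\sum p(\beta^k)$ for every decomposition of $\alpha$ into two or more positive roots. By the proof of Corollary 3.6, $\alpha=\mathbf v+\mathbf e_\infty$ is a root exactly when $\nu$ is a weight. Dominance is necessary by §2.4.

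So let $\nu$ be a dominant weight. In a decomposition, let $\gamma\ne0$ be the sum of the unframed roots, and let $n$ of them be imaginary. The required inequality reads
$$(\nu,\gamma)+\tfrac12(\gamma,\gamma)>n.$$
The left side is positive and at least $\ell n$, so the inequality holds if $\ell\ge2$. If $\ell=1$, then $\mathbf v$ is a multiple of $\delta$, and splitting it into copies of $\delta$ violates the inequality unless $\mathbf v=0$.

Now take general $\zeta$. A nonzero IC complex with constant coefficients has nonzero global cohomology. So by Lemma 5.4, $\mathfrak M^s_\zeta(\mathbf v,\mathbf w)\neq\varnothing$ if and only if $K^{\mathbf v}_{\mathbf v'}\ne0$ for some regular stratum $\mathfrak M_0^s(\mathbf v',\mathbf w)$.

Suppose $K^{\mathbf v}_{\mathbf v'}\ne0$. Integrability gives $(\nu,\gamma)\ge0$ for $\gamma\in\Pi$. Also $\nu$ is a weight of $V(\mathbf w-\mathbf v')$, hence of $V(\mathbf w)$. If $\ell=1$, then $\mathbf v'=0$. A vector of $K^{\mathbf v}_0$ is a Heisenberg vacuum, so $\nu\in W\mathbf w$.

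Conversely, assume the conditions, and let $\xi=\mathbf w-\mathbf v'$ be the dominant conjugate of $\nu$. Then $\mathfrak M^s_0(\mathbf v',\mathbf w)\ne\varnothing$ by the case $\zeta=0$. A positive root $\beta$ with $\zeta\cdot\beta=0$ is either a multiple of $\delta$ or a real root which is a sum of elements of $\Pi$. In both cases $(\nu+\beta,\nu+\beta)>(\nu,\nu)=(\xi,\xi)$, so $\nu+\beta$ is not a weight of $V(\xi)$ [Kac, 11.4]. Hence $K^{\mathbf v}_{\mathbf v'}=V(\xi)_\nu\ne0$. ∎

### 5.3. The branching formula

We pass to general $\mu$ by means of the direct sum map $\oplus$, as suggested in the remarks of [N4, §5.3]. This map is finite. For $\zeta=0$, it is a map of affine cones under which only the vertex goes to the vertex. For general $\zeta$ it is then proper, and its fibers are finite.

Put $P\star Q=\oplus_*(P\boxtimes Q)$, and let $S^mP$ be the $\mathfrak S_m$-invariant part of $P^{\star m}$. Both operations commute with $\pi_*$.

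Let $\mathcal X^k_\zeta$ be the direct image of $IC(X^s_\zeta)$ under $N\mapsto N^{\oplus k}$, and let $m_k(\mu)$ be the number of parts of $\mu$ equal to $k$. Then
$$IC_\zeta(\mathbf v^0,\mu)=IC_\zeta(\mathbf v^0,\varnothing)\star S^{m_1(\mu)}\mathcal X^1_\zeta\star S^{m_2(\mu)}\mathcal X^2_\zeta\star\cdots.\tag{5.6}$$
Indeed, the right side is the $\prod_k\mathfrak S_{m_k(\mu)}$-invariant part of the direct image of an IC complex under a finite map. That map is generically a Galois cover of (5.3) with this group. No signs arise, since all dimensions are even.

**Theorem 5.7** ([N4, Theorem 5.15], with the multiplicities made explicit).

(1) *The strata of $\mathfrak M_\zeta$ and $\mathfrak M_0$ are given by (5.3), and Proposition 5.5 determines which are nonempty.*

(2) *We have*
$$\pi_*IC_\zeta(\mathbf v^0,\mu)\cong\bigoplus_{\mathbf v',\lambda}V^{\mathbf v^0,\mu}_{\mathbf v',\lambda}\otimes IC_0(\mathbf v',\lambda),\qquad V^{\mathbf v^0,\mu}_{\mathbf v',\lambda}=K^{\mathbf v^0}_{\mathbf v'}\otimes\bigotimes_{k\ge1}S^{m_k(\mu)-m_k(\lambda)}\mathfrak z,$$
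*where negative symmetric powers are zero.*

(3) *For each stratum $(\mathbf v',\lambda)$ of $\mathfrak M_0$ there is an isomorphism of $\mathfrak m$-modules*
$$\bigoplus_{\mathbf v^0,\mu}V^{\mathbf v^0,\mu}_{\mathbf v',\lambda}\otimes V^{\mathfrak m}(\mathbf w-\mathbf v^0-|\mu|\delta)\cong V(\mathbf w-\mathbf v'-|\lambda|\delta).$$
*Consequently*
$$\operatorname{Hom}_{\mathfrak m}\big(V^{\mathfrak m}(\mathbf w-\mathbf v^0),V(\mathbf w-\mathbf v'-|\lambda|\delta)\big)\cong\bigoplus_\mu V^{\mathbf v^0-|\mu|\delta,\mu}_{\mathbf v',\lambda}.$$

*Proof.* Part (1) has been proved.

(2) For the unframed dimension vector $\delta$, the map $\pi$ is an isomorphism over $X^s_0$. By Theorem 3.3 and (5.1), its stable fiber over the origin consists of $\dim\mathfrak z$ curves. So Proposition 4.2 gives
$$\pi_*\mathcal X^k_\zeta\cong\mathcal X^k_0\oplus(\mathfrak z\otimes\mathbb C_{\{0\}}).$$
Under our identifications $\mathbb C_{\{0\}}$ is the unit for $\star$. Hence
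$$\pi_*S^m\mathcal X^k_\zeta\cong\bigoplus_{a=0}^m S^a\mathcal X^k_0\otimes S^{m-a}\mathfrak z.$$
Apply $\pi_*$ to (5.6), substitute this formula and Lemma 5.4, and use (5.6) again with $\zeta=0$.

(3) The Heisenberg algebra of $\mathfrak z$ acts at positive level and commutes with $\mathfrak l[t,t^{-1}]$. So by [Kac, 9.13],
$$V(\mathbf w-\mathbf v')\cong S(t^{-1}\mathfrak z[t^{-1}])\otimes\Omega,$$
where $\Omega$ is the subspace killed by $t\mathfrak z[t]$. The $\mathfrak m$-module $\Omega$ is completely reducible by unitarity [Kac, 11.7]. By (5.1), its highest weight vectors of weight $\mathbf w-\mathbf v^0$ form the space $K^{\mathbf v^0}_{\mathbf v'}$. Thus
$$\Omega\cong\bigoplus_{\mathbf v^0}K^{\mathbf v^0}_{\mathbf v'}\otimes V^{\mathfrak m}(\mathbf w-\mathbf v^0).$$
By Lemma 5.4, only those $\mathbf v^0$ with $\mathfrak M^s_\zeta(\mathbf v^0,\mathbf w)\neq\varnothing$ contribute.

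The factor $S(t^{-1}\mathfrak z[t^{-1}])$ is the direct sum of the spaces $\bigotimes_kS^{b_k}\mathfrak z$, on which $\mathfrak m$ acts by the character $-\sum_kkb_k\delta$. Put $b_k=m_k(\mu)-m_k(\lambda)$ and twist by $-|\lambda|\delta$. ∎

**Remarks 5.8.** (1) Let $\mathfrak g=\mathfrak{sl}(r)_{\rm aff}$ and $I_0^+=\{r_1\}$. Then $K^{\mathbf v^0}_{\mathbf v'}$ is the multiplicity space for $\widehat{\mathfrak{sl}}(r_1)\oplus\widehat{\mathfrak{sl}}(r-r_1)$ together with the Heisenberg algebra of $\mathfrak z$. Level-rank duality identifies this with a tensor product multiplicity space for $\mathfrak{sl}(\ell)_{\rm aff}$ (see [N4, §A.2]). So Lemma 5.4 is the decomposition needed in [BF], and it has no additional summands.

(2) The first remark after [N4, Theorem 5.15] asserts that $V^{\mathbf v^0,\mu}_{\mathbf v',\varnothing}=0$ for $\mu\ne\varnothing$. This needs a correction, since $V^{0,(1)}_{0,\varnothing}=\mathfrak z$ records the exceptional curves of $\mathfrak M_\zeta(\delta)\to\mathbb C^2/\Gamma$. The vanishing that does hold is $V^{\mathbf v^0,\varnothing}_{\mathbf v',\lambda}=0$ for $\lambda\ne\varnothing$. The theorem itself is unaffected.
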